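# A short proof of the Pitman–Tang theorem on forbidden patterns in Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitman and Tang proved that a Brownian path almost surely contains no excursion, reflected bridge, first passage bridge to a given level, or Vervaat path of duration one. Their proof uses Williams' path decomposition and the potential theory of additive Lévy processes. We deduce all cases from one elementary lemma, using only the strong Markov property, scaling, Fubini's theorem and Lévy's identity for reflected Brownian motion. An appendix shortens the proofs of their two other theorems. It also shows that the expected waiting time for a first passage walk of length $n$ has order $n\log n$, which closes the gap between their bounds $n$ and $n^{5/4}$.

## 1. Introduction

Let $B$ be standard Brownian motion, and let $W_t=(B_{t+u}-B_t)_{0\le u\le 1}$. For $\lambda<0$, consider the following sets of continuous paths $w$ on $[0,1]$ with $w(0)=0$:

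$$
\begin{aligned}
\mathcal E&=\{w: w(u)>w(1)=0 \text{ for } 0<u<1\},\\
\mathcal{RBR}&=\{w: w(u)\ge w(1)=0 \text{ for } 0\le u\le 1\},\\
\mathcal{FP}^\lambda&=\{w: w(u)>w(1)=\lambda \text{ for } 0\le u<1\},\\
\mathcal{VB}^-&=\{w: w(u)>w(1) \text{ for } 0\le u<1,\ \inf\{u>0:w(u)<0\}>0\},\\
\mathcal{VB}^\lambda&=\mathcal{VB}^-\cap\mathcal{FP}^\lambda .
\end{aligned}
$$

**Theorem 1** (Pitman and Tang [PT, Theorems 1.6 and 1.2]). *Fix $\lambda<0$.*

*(i) Almost surely, there is no $t\ge0$ for which $W_t$ lies in one of these five sets.*

*(ii) There is no random time $T$ for which $W_T$ has the law of any of the following: the normalized excursion, the reflected bridge, the first passage bridge to $\lambda$, the Vervaat transform of Brownian motion, or the Vervaat transform of the bridge from $0$ to $\lambda$.*

### The known proof

The only earlier proof I know is that of [PT]. It has three parts.

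- For $\mathcal E$ and $\mathcal{VB}^\lambda$ it uses Williams' decomposition at an exponential time, Girsanov's theorem, and the fact that stable subordinators do not hit points. A second proof for $\mathcal E$ uses self-similar fragmentations.
- For $\mathcal{RBR}$ it adds a case analysis on the number of interior zeros.
- For the two hardest cases, $\mathcal{VB}^-$ and $\mathcal{FP}^\lambda$, it constructs two additive Lévy processes. It then applies the hitting criterion for such processes that comes from work of Khoshnevisan, Xiao, Zhong and Yang (see [KXZ, KX]), and checks that two Fourier integrals diverge.

### What is new

We use none of these tools. The simplification comes from discarding everything about a pattern except its two ends, which are governed by independent Brownian motions.

Extend $B$ to a two-sided Brownian motion. Call $t$ a *left minimum* if $B\ge B_t$ on $[t-\delta,t]$ for some $\delta>0$. Call it a *right minimum* if $B\ge B_t$ on $[t,t+\delta]$ for some $\delta>0$. We prove the following local statement, which contains Theorem 1.

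**Theorem 2.**

*(a) Fix $\lambda\in\mathbb R$. Almost surely, there is no $t\in\mathbb R$ such that $t+1$ is a left minimum and $B_{t+1}-B_t=\lambda$.*

*(b) Almost surely, there is no $t\in\mathbb R$ such that $t+1$ is a left minimum and $t$ is a right minimum.*

Besides the strong Markov property and scaling, we quote one textbook fact.

**Lévy's identity** [MP, Theorem 2.34]. *If $\beta$ is a standard Brownian motion, the processes $(\beta_u-\min_{[0,u]}\beta)_{u\ge0}$ and $(|\beta_u|)_{u\ge0}$ have the same law.*

### Credit

The process $C$ in Lemma 3 is Spitzer's representation [S] of the Cauchy process, with a drift added. That its range has measure zero is classical (see [K]); we prove it in full by the standard occupation-time argument. The passage from Lemma 3 to Lemma 4 follows Lévy's proof that planar Brownian motion misses points [MP, Chapter 2]. The new step is the reduction of every case of Theorem 1 to Lemma 3.

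## 2. The proof

Let $X$ and $Y$ be independent standard Brownian motions, and let $a\in\mathbb R$. Put

$$Z=X-aY,\qquad R=\{s\ge0: Y_s=\min\nolimits_{[0,s]}Y\}.$$

**Lemma 3.** *Almost surely, the set $Z(R)=\{Z_s:s\in R\}$ has Lebesgue measure zero.*

*Proof.* For $x>0$, let $\tau_x$ be the first time $Y$ hits $-x$, and put

$$C_x=Z_{\tau_x}=X_{\tau_x}+ax.$$

Given $Y$, the variable $C_1$ is normal with mean $a$ and variance $\tau_1$, so its conditional density has a positive minimum on $[-1,1]$. Taking expectations, we get $\kappa>0$ such that $\mathbb P(|C_1|\le\delta)\ge\kappa\delta$ for $0<\delta\le1$. By scaling, $C_x$ has the law of $xC_1$. Hence, for $0<\varepsilon<h$,

$$\int_0^h\mathbb P(|C_x|\le\varepsilon)\,dx\ \ge\ \int_\varepsilon^h\frac{\kappa\varepsilon}{x}\,dx\ =\ \kappa\varepsilon\log\frac h\varepsilon. \tag{1}$$

Let $K$ be the random compact set $Z(R\cap[0,\tau_h])$. Fix $c\in\mathbb R$, and let $\sigma$ be the first $s\in R$ with $Z_s=c$. This is a stopping time, because it is the hitting time of $(c,0)$ by the continuous process $(Z_s,\,Y_s-\min_{[0,s]}Y)$.

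On the event $\{c\in K\}=\{\sigma\le\tau_h\}$, the value $Y_\sigma=-y$ is the running minimum of $Y$, and $0\le y\le h$. So for $x>0$, the shifted path $Y_{\sigma+\cdot}-Y_\sigma$ first hits $-x$ at time $\tau_{y+x}-\sigma$. Thus $(C_{y+x}-c)_{x>0}$ is the process $C$ built from the increments of $(X,Y)$ after $\sigma$. Since $[y,y+h]\subset[0,2h]$, the strong Markov property and (1) give

$$\mathbb E\int_0^{2h}\mathbf 1\{|C_x-c|\le\varepsilon\}\,dx\ \ge\ \mathbb P(c\in K)\,\kappa\varepsilon\log\frac h\varepsilon .$$

Integrate over $c\in\mathbb R$. By Fubini's theorem,

$$4h\varepsilon\ \ge\ \mathbb E[\operatorname{Leb}K]\;\kappa\varepsilon\log\frac h\varepsilon .$$

Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $\mathbb E[\operatorname{Leb}K]=0$. Finally, let $h\to\infty$ through the integers. ∎

**Lemma 4.** *Fix $r>0$ and $a,\lambda\in\mathbb R$. Almost surely, no $s\in R\cap[0,r)$ satisfies*

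$$X_r-X_s+aY_s=\lambda .$$

*Proof.* If such an $s$ exists, then $X_r-\lambda\in Z(R\cap[0,q])$ for some rational $q\in(0,r)$. Fix $q$ and condition on $(X,Y)$ up to time $q$. The set $Z(R\cap[0,q])$ is then determined, and it has measure zero by Lemma 3. The variable $X_r-\lambda$ is conditionally normal with variance $r-q>0$, so it almost surely misses this set. ∎

**Proof of Theorem 2.** For rational $p$, put

$$X_s=B_{p+s}-B_p,\qquad Y_s=B_{p+1+s}-B_{p+1}\qquad(0\le s\le1).$$

These are independent Brownian motions on $[0,1]$, so Lemma 4 applies to them for $r\le1$.

If $t+1$ is a left minimum and the rational $p<t$ is close enough to $t$, then $s=t-p$ lies in $R\cap[0,1)$. It therefore suffices to fix $p$ and exclude the times $t=p+s$ with $s\in R\cap[0,1)$.

(a) We have $B_{t+1}-B_t=X_1-X_s+Y_s$. Apply Lemma 4 with $r=a=1$.

(b) If $t$ is a right minimum, then $X_s=\min_{[s,r]}X$ for some rational $r\in(s,1)$. Fix $r$. Lévy's identity for $\beta_u=X_{r-u}-X_r$ shows that the two processes

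$$\big(X_s-\min\nolimits_{[s,r]}X\big)_{0\le s\le r}\qquad\text{and}\qquad\big(|X_r-X_s|\big)_{0\le s\le r}$$

have the same law. Each is independent of $Y$, so they also have the same joint law with $Y$. By Lemma 4 with $a=\lambda=0$, the second almost surely has no zero in $R\cap[0,r)$. Hence neither does the first. ∎

**Proof of Theorem 1.** (i) If $W_t$ lies in any of the five sets, then $t+1$ is a left minimum. Theorem 2(a) with endpoint $0$ excludes $\mathcal E$ and $\mathcal{RBR}$. With endpoint $\lambda$ it excludes $\mathcal{FP}^\lambda$ and $\mathcal{VB}^\lambda$. If $W_t\in\mathcal{VB}^-$, then $t$ is also a right minimum, which Theorem 2(b) excludes.

(ii) The first three laws are carried by $\mathcal E$, $\mathcal{RBR}$ and $\mathcal{FP}^\lambda$, so (i) applies. The Vervaat transform of a path $\beta$ on $[0,1]$, starting at $0$ and having its minimum at time $m$, is

$$V(u)=\begin{cases}\beta(m+u)-\beta(m), & 0\le u\le 1-m,\\ \beta(m+u-1)-\beta(m)+\beta(1), & 1-m\le u\le1.\end{cases}$$

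Thus $V\ge V(0)$ on $[0,1-m]$, and $V\ge V(1)=\beta(1)$ on $[1-m,1]$. If $\beta$ is Brownian motion, then $0<m<1$ almost surely, and Theorem 2(b) applies. If $\beta$ is a bridge to $\lambda<0$, then $m>0$, and Theorem 2(a) applies. ∎

**Remark.** Apply Theorem 2(a) to $(B_{-t})_{t\in\mathbb R}$. It shows that, for each fixed $\lambda$, almost surely no right minimum $t$ has $B_{t+1}-B_t=\lambda$. This gives the corollary in [PT, §3.4] on positive bridge paths and Bessel bridges.

## Appendix. The two other theorems of Pitman and Tang

The proof of Theorem 1 is complete and uses nothing below. Here we treat the existence theorem and the waiting-time theorem of [PT].

### A. Patterns that do occur

Let $\mu$ be the law of the Brownian meander. As in [PT], we start from two classical facts.

- Let $T_1<T_2<\cdots$ be the starting times of the excursions of $(B_t)_{t\ge0}$ above its running minimum that last longer than $1$. Then the paths $W_{T_i}$ are independent with law $\mu$ [RY, Chapter XII].
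- The three-dimensional Bessel process and the co-meander have densities $\sqrt{2/\pi}\,w(1)$ and $\sqrt{2/\pi}\,/w(1)$ with respect to $\mu$ [I; YY, Chapter 7].

Because these densities are unbounded, [PT] uses Rost's filling scheme to choose among the $W_{T_i}$. The layer-cake formula, familiar from slice sampling, is enough.

**Proposition 5** (containing [PT, Theorem 1.3]). *For every probability density $f$ with respect to $\mu$, there is a random time $T\ge0$ such that $W_T$ has law $f\,d\mu$.*

*Proof.* Construct the $T_i$ from the Brownian motion restarted at time $1$. The function $u\mapsto\mu(f>u)$ is a probability density on $(0,\infty)$. Let $U$ be a function of $B_1$ with this density, so that $U$ is independent of the $W_{T_i}$. Let $T$ be the first $T_i$ with $f(W_{T_i})>U$. Given $U=u$, this time is finite and $W_T$ has law $\mu(\,\cdot\mid f>u)$. Hence

$$\mathbb P(W_T\in A)=\int_0^\infty\mu(A\cap\{f>u\})\,du=\int_A f\,d\mu. \qquad ∎$$

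### B. Waiting times for simple random walk

Let $S$ be simple symmetric random walk. Given a nonempty set of $n$-step paths, called patterns, let $T$ be the first time at which the last $n$ steps of $S$ form a pattern. Fix $\lambda$, and let $\lambda_n=\lambda\sqrt n+O(1)$ be integers with the parity of $n$. The positive constants $c,C$ may depend on $\lambda$ and may change from line to line.

**Theorem 6.** *As $n\to\infty$:*

1. *For strictly positive excursions ($n$ even), $\mathbb ET\sim\sqrt{2\pi}\,n^{3/2}$.*
2. *For walks that are strictly positive after time $0$, $\mathbb ET\sim2n$.*
3. *For bridges ending at $\lambda_n$, $\mathbb ET\asymp n$.*
4. *For $\lambda<0$ and walks that first reach $\lambda_n$ at step $n$, $\mathbb ET\asymp n\log n$.*

Parts 1–3 are in [PT, Theorem 1.8], where they are proved using the overlap matrices of the patterns. In part 4 the bounds of [PT] are $cn\le\mathbb ET\le Cn^{5/4}$. The order $n\log n$ appears to be new. It rules out the power law $n^\zeta$, $1<\zeta<5/4$, suggested in [PT, §2.5].

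*Proof.* Write $q_l(x)=\mathbb P(S_l=x)$. We use the local limit theorem and the following standard facts [F, Chapter III]:

- $q_l(x)\le Cl^{-1/2}$.
- $\mathbb P(S_1,\dots,S_l>0)\sim(2\pi l)^{-1/2}$.
- The walk first reaches $-x<0$ at time $l$ with probability $xq_l(x)/l$.

The last probability is at most $1/l$, because $q_l(y)\ge q_l(x)$ for the $x+1$ values $y=-x,-x+2,\dots,x$.

Let $A_k$ be the event that steps $k+1,\dots,k+n$ form a pattern. Put $p=\mathbb P(A_0)$, and let $F=T-n$ be the first $k$ for which $A_k$ occurs. Since $A_k$ is independent of $\{T>k\}$,

$$p\,\mathbb ET=\sum_{k\ge0}\mathbb P(A_k,\ T>k)=1+\sum_{l=1}^{n-1}\mathbb P(A_{F+l}). \tag{2}$$

This is a form of Wald's identity, in the spirit of Li [L].

*Part 1.* Distinct excursions of equal length cannot overlap, so (2) gives $\mathbb ET=1/p$. Here $p=q_{n-1}(1)/(2(n-1))\sim(2\pi)^{-1/2}n^{-3/2}$.

*Part 2.* Cut the walk at the times when it equals its running minimum. The lengths of the pieces are independent copies of $\eta=\min\{j\ge1:S_j\le0\}$. The time $F$ is a cutting time, since otherwise a pattern would already start at the last cutting time before $F$. So $F$ is the start of the first piece longer than $n$. By Wald's identity,

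$$\mathbb ET=\frac{\mathbb E\min(\eta,n)}{\mathbb P(\eta>n)}=\frac{\sum_{0\le j<n}\mathbb P(\eta>j)}{\mathbb P(\eta>n)}\sim2n.$$

*Part 3.* Trivially $T\ge n$. For $1\le l<n$, the event $A_{F+l}$ forces $S_{T+l}$ to equal $S_{F+l}+\lambda_n$, a value known at time $T$. By the strong Markov property, its probability is at most $Cl^{-1/2}$. Since $p\asymp n^{-1/2}$, (2) gives $\mathbb ET\le Cn$.

*Part 4, upper bound.* Now $A_{F+l}$ forces the walk after $T$ to reach that known value for the first time at step $l$, so $\mathbb P(A_{F+l})\le1/l$. Since $p=|\lambda_n|q_n(\lambda_n)/n\asymp1/n$, (2) gives $\mathbb ET\le Cn\log n$.

*Part 4, lower bound.* We repeat Section 2 in discrete time. The walks $X_k=S_k$ and $Y_k=S_{n+k}-S_n$, for $0\le k\le n$, are independent. Put $m=\lfloor n/2\rfloor$ and

$$R=\{0\le k\le n: Y_k<Y_j\text{ for all }0\le j<k\},\qquad K=\{X_k-Y_k:k\in R,\ k\le m\}.$$

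The analogue of (1) is

$$G:=\sum_{l=1}^m\mathbb P(l\in R,\ X_l=Y_l)=\sum_{l=1}^m\sum_{x\ge1}\frac xl\,q_l(x)^2\ \ge\ c\log n .$$

Indeed, for large $l$ the terms with $\sqrt l\le x\le2\sqrt l$ contribute at least $c/l$, by the local limit theorem.

Fix $z\in\mathbb Z$ and restart $(X,Y)$ at the first $k\in R$ with $X_k-Y_k=z$. Since $2m\le n$, this gives

$$\mathbb E\,\#\{k\in R:X_k-Y_k=z\}\ \ge\ \mathbb P(z\in K)\,G.$$

Summing over $z$ and using Doob's inequality,

$$G\;\mathbb E\#K\ \le\ \mathbb E\#R\ =\ 1-\mathbb E\min_{k\le n}Y_k\ \le\ C\sqrt n.$$

If $A_k$ occurs with $k\le m$, then $k\in R$ and $S_n-\lambda_n=X_k-Y_k\in K$. The increment $S_n-S_m$ is independent of $(S_m,K)$, so

$$\mathbb P(F\le m)\ \le\ Cn^{-1/2}\,\mathbb E\#K\ \le\ C/\log n .$$

By stationarity and a union bound, $\mathbb P(F\le jm)\le Cj/\log n$ for every integer $j\ge1$. For large $n$, take $j=\lfloor(\log n)/(2C)\rfloor$. Then $\mathbb ET\ge jm/2\ge cn\log n$. ∎
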